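\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator*{\avg}{avg}

\title{Global well-posedness and blow-up for the stochastic Cahn--Hilliard equation with superlinear noise diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic Cahn--Hilliard equation on a cube of dimension $d\le3$, driven by multiplicative space-time white noise whose coefficient grows like $|\xi|^\alpha$. Global existence was known for $d=1$ and $\alpha<1$. We first prove a supremum estimate for a forced deterministic equation by comparing it, scale by scale, with the porous medium equation. From it we deduce global well-posedness for $\alpha<2$ if $d=1,2$ and for $\alpha<3/2$ if $d=3$, together with moment and regularity estimates in the Dirichlet case. We then show that solutions blow up with positive probability when $\alpha>3-d/2$. The growth exponent is therefore sharp in dimensions two and three.
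\end{abstract}

\noindent\textbf{AMS subject classifications.} 60H15, 35R60, 35B44.

\section{Introduction}

This article concerns the stochastic Cahn--Hilliard equation
\begin{equation}\label{spde}
dX(t)+A\big(AX(t)+F(X(t))\big)dt=g(X(t))\,dW(t),\qquad X(0)=X_0,
\end{equation}
on $\OO=(0,L)^d$, $d\in\{1,2,3\}$. Here $A=-\Delta$ carries homogeneous Dirichlet or Neumann boundary conditions, and $W$ is a cylindrical Wiener process on $H=L^2(\OO)$. The nonlinearity $F$ is the derivative of a quartic polynomial with positive leading coefficient, such as the double well $\frac14(\xi^2-1)^2$. The function $g:\R\to\R$ is locally Lipschitz. We ask for which $\alpha\ge0$ the condition
\begin{equation}\label{growth}
|g(\xi)|\le C(1+|\xi|^\alpha),\qquad \xi\in\R,
\end{equation}
forces the solution to exist for all time.

Additive noise was treated by Da Prato and Debussche \cite{DD}, and bounded $g$ by Cardon-Weber \cite{CW}. For Lipschitz $g$, Antonopoulou, Karali and Millet \cite{AKM} obtained local solutions for $d\le3$, and global ones for $d=1$, $\alpha<1/3$. (Their preprint states a global result for $d\le3$, $\alpha<1/9$.) Cui and Hong \cite{CH} reached every $\alpha<1$ for $d=1$ and globally Lipschitz $g$. Theirs is the largest exponent that we know of for white noise. Linear growth is allowed for spatially regular noise; see \cite{AV} and the recent work \cite{BCGKW}, which rely on It\^o formulas in $L^2$ or $H^1$ that are unavailable here. More is known for second order equations. Nonnegative solutions of the one dimensional stochastic heat equation have the critical exponent $3/2$ \cite{M91,MS,M00,S23}, and Salins \cite{S21} showed that a strongly dissipative reaction term permits faster growth. Those proofs use positivity, comparison or the maximum principle, all of which fail for Eq.~\eqref{spde}.

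We prove that the solution is global whenever
\[
\alpha<\alpha_d:=\min\{2,\,3-d/2\},\qquad\text{that is,}\quad \alpha_1=\alpha_2=2,\quad \alpha_3=\tfrac32
\]
(Theorem \ref{main}). In the Dirichlet case $\exp(\sup_{t\le T}\|X(t)\|_\infty^q)$ is integrable for $q<2(\alpha_d-\alpha)$. The rough initial data and the regularity estimates of \cite{CH} also extend to the larger range (Theorem \ref{rough} and Corollary \ref{reg}). Conversely, if $|g(\xi)|\ge c|\xi|^\alpha$ for large $|\xi|$ and $\alpha>3-d/2$, then blow-up occurs (Theorem \ref{blow}). Thus $\alpha_2$ and $\alpha_3$ cannot be increased. We do not settle the case $\alpha=\alpha_d$ for $d=2,3$, nor the range $2\le\alpha\le5/2$ for $d=1$.

Our strategy for global existence starts, as in \cite{DD,Cer,CH}, by subtracting a stochastic convolution. At amplitude $N$ we give it the extra damping $N^2A$, a device familiar from random attractors \cite{CF}. This makes it much smaller than $N$ when $\alpha<\alpha_d$. The main step is a substitute for the maximum principle, Proposition \ref{det}, which shows that the remainder cannot reach the height $N$. A supremum bound for nonlinearities that are linear at infinity is due to Caffarelli and Muler \cite{CM}. For the cubic nonlinearity we use that the equation is close to the porous medium equation on lengths much larger than $1/N$. We iterate this in the manner of Avellaneda and Lin \cite{AL}, on the intrinsic cylinders of DiBenedetto \cite{DiB}. For blow-up we borrow from Mueller and Sowers \cite{MS,M00} the idea of splitting a peak and applying the gambler's ruin estimate to the pieces. We replace their comparison principle by bounds on quadratic variations and Knight's theorem.

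Section \ref{s2} fixes the setting. Section \ref{s3} contains the deterministic estimate, and Section \ref{s4} applies it to the local solution. Global existence and regularity are proved in Section \ref{s5}, and blow-up in Section \ref{s6}.

\section{Preliminaries}\label{s2}

After multiplying $X$ by a constant we may assume that $F(\xi)-\xi^3$ has degree at most two. Let $E=C(\overline\OO)$ in the Neumann case, and let $E$ be the subspace of functions vanishing on $\partial\OO$ in the Dirichlet case. Its norm is $\|\cdot\|_\infty$. Put $\HH^\gamma=D((1+A)^{\gamma/2})$ and $S(t)=e^{-tA^2}$. Initial data are deterministic, and the positive constants $C,c$ may change from line to line.

The orthonormal eigenfunctions $e_j$ of $A$, with eigenvalues $\lambda_j$, are products of sines or of cosines. Hence $\|e_j\|_\infty\le C$, $\|\nabla e_j\|_\infty\le C\lambda_j^{1/2}$, and $\sum_{\lambda_j>0}\lambda_j^{-s}<\infty$ for $s>d/2$. We extend functions on $\OO$ to $2L$-periodic functions on $\R^d$, by odd reflections in the Dirichlet case and by even reflections in the Neumann case. This extension commutes with taking cubes and turns $A$ into $-\Delta$. We write $\bar v$ for the mean of a periodic function and $\Pi v=v-\bar v$. In particular $\bar v=0$ in the Dirichlet case. On extensions, $S(t)$ is convolution with $t^{-d/4}k(t^{-1/4}\cdot)$ for a Schwartz function $k$. Thus, for $0<t\le T$,
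\begin{equation}\label{smooth}
\|S(t)v\|_\infty+t^{1/2}\|AS(t)v\|_\infty\le C\|v\|_\infty,\qquad \|S(t)v\|_\infty\le Ct^{-d/8}\|v\|_H .
\end{equation}

We use three classical facts.
\begin{itemize}
\item[(P1)] \emph{Time change} \cite[Chapters IV, V]{RY}. Finitely many continuous local martingales $M_i$, starting at zero and with zero cross variations, can be written as $B_i(\<M_i\>)$ with independent Brownian motions $B_i$ on an extended probability space (Knight's theorem). Almost surely, $M_i$ is constant on every interval on which $\<M_i\>$ is constant.
\item[(P2)] \emph{Chaining} \cite[Section 8.1]{V}. Suppose that a random field $Z$ on a bounded box vanishes at one point and that $\PP(|Z(z)-Z(z')|>u)\le2\exp(-u^2B^{-2}|z-z'|^{-\rho})$ for some $\rho\in(0,1]$. Then $Z$ has a continuous version, and $\PP(\sup|Z|>u)\le Ce^{-cu^2/B^2}$.
\item[(P3)] \emph{Factorization} \cite[Chapter 5]{DZ}. Let $\sigma$ be progressively measurable with $\|\sigma(s)\|_\infty\le\Theta s^{-a}$, where $a\ge0$ and $\Theta$ has all moments. If $\gamma\ge0$ and $\gamma/2+d/4+2a<1$, then $\int_0^\cdot S(\cdot-s)\sigma(s)dW(s)\in L^p(\Omega;C([0,T];\HH^\gamma))$ for all $p<\infty$. Indeed, the squared Hilbert--Schmidt norm of $S(t)\sigma$ is at most $Ct^{-d/4}\|\sigma\|_\infty^2$, and $\int_0^t(t-s)^{-2\nu-d/4}s^{-2a}ds$ is bounded on $[0,T]$ for some $\nu>\gamma/4$.
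\end{itemize}

For $N\ge1$ put $S_N(t)=S(t)e^{-tN^2A}$. These operators are bounded on $E$, uniformly in $t$ and $N$.

\begin{lm}\label{conv}
Let $T>0$ and $0<\theta<\alpha_d-1$. Let $\sigma$ be a progressively measurable field with $|\sigma|\le B$ for a constant $B$. Then $Z(t)=\int_0^tS_N(t-s)\Pi[\sigma(s)dW(s)]$ has continuous paths in $E$, and
\[
\PP\Big(\sup_{t\le T}\|Z(t)\|_\infty>u\Big)\le C\exp\big(-cu^2N^{2\theta}B^{-2}\big),
\]
with $C,c$ independent of $N$, $B$ and $\sigma$.
\end{lm}

\begin{proof}
Let $\mu_j=\lambda_j^2+N^2\lambda_j$. Then $Z(t,x)$ is the integral, against $\sigma\,dW$, of the kernel
\[
\Gamma_{t,x}(s,y)=1_{s<t}\sum_{\lambda_j>0}e^{-\mu_j(t-s)}e_j(x)e_j(y).
\]
For $\rho\in(0,1)$, Parseval's identity gives
\begin{align*}
\|\Gamma_{t,x}-\Gamma_{t',x'}\|_{L^2}^2
&\le C\sum_{\lambda_j>0}\mu_j^{-1}\min\{1,\ \mu_j|t-t'|+\lambda_j|x-x'|^2\}\\
&\le C(|t-t'|+|x-x'|)^\rho\sum_{\lambda_j>0}\mu_j^{\rho-1}.
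\end{align*}
Take $\theta'\in(\theta,\alpha_d-1)$. Then $\theta'<1$, so $\mu_j\ge N^{2\theta'}\lambda_j^{2-\theta'}$, and also $2-\theta'>d/2$. For small $\rho$ the last sum is therefore at most $CN^{-2\theta}$. The increment $Z(t,x)-Z(t',x')$ is the final value of a continuous martingale whose quadratic variation is at most $B^2\|\Gamma_{t,x}-\Gamma_{t',x'}\|_{L^2}^2$. The exponential martingale inequality and (P2) finish the proof.
\end{proof}

The same computation with $N=0$, and Kolmogorov's criterion, show that a space-time H\"older norm of $\int_0^tS(t-s)\sigma\,dW$ has moments bounded in terms of $B$.

A mild solution of Eq.~\eqref{spde} is a continuous adapted process satisfying
\[
X(t)=S(t)X_0-\int_0^tAS(t-s)F(X(s))\,ds+\int_0^tS(t-s)g(X(s))\,dW(s).
\]
We recall the standard local theory for $X_0\in E$ (cf.\ \cite{CW,AKM}). Truncate the arguments of $F$ and $g$ at $\pm R$. The right side is then a contraction for the norm $\sup_{t\le T,x}e^{-\lambda t}\|X(t,x)\|_{L^2(\Omega)}$ with $\lambda$ large, because $t^{-1/2}$ and $t^{-d/4}$ are integrable at zero. The fixed point has continuous paths in $E$. The same estimate gives uniqueness up to $\tau_R=\inf\{t:\|X(t)\|_\infty\ge R\}$. Hence there is a unique maximal $E$-valued mild solution on $[0,\tau)$, where $\tau=\lim_R\tau_R$. It has the strong Markov property, and it is unbounded on $[0,\tau)$ if $\tau<\infty$. For $\varphi\in D(A^2)$ and $t<\tau$,
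\begin{equation}\label{weak}
d\<X,\varphi\>=-\big(\<X,A^2\varphi\>+\<F(X),A\varphi\>\big)dt+\<g(X)\varphi,dW\>.
\end{equation}

\section{A priori estimate of the forced deterministic equation}\label{s3}

In this section we study distributional solutions of
\begin{equation}\label{forced}
\partial_ty+\e^2\Delta^2y=\Delta(y^3+h),\qquad 0\le\e\le1.
\end{equation}
We compare them with smooth solutions of
\begin{equation}\label{hom}
\partial_tv+\e^2\Delta^2v=\Delta(v^3+bv),\qquad 0<b\le1.
\end{equation}
Write $Q_\rho=(-\rho^2,0]\times B_\rho$, where $B_\rho$ is the ball of radius $\rho$ about the origin, and let $\avg_Q$ denote the average over $Q$.

\begin{lm}\label{comp}
Let $0<\rho'<\rho\le1$ and $\delta\in(0,1]$. Let $y,h\in L^\infty(Q_\rho)$ satisfy \eqref{forced}. Then there are $b\in(0,\delta]$ and $v\in C^\infty(\overline{Q_{\rho'}})$ solving \eqref{hom} in $Q_{\rho'}$ such that
\[
\|y-v\|_{L^4(Q_{\rho'})}^3\le4\|h\|_{L^{4/3}(Q_\rho)}+\delta .
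\]
\end{lm}

\begin{proof}
Fix $\rho''\in(\rho',\rho)$. Let $y_n$ and $(y^3+h)_n$ be space-time mollifications that use only earlier times, and put $h_n=(y^3+h)_n-y_n^3$. On $Q_{\rho''}$ the pair $(y_n,h_n)$ solves \eqref{forced} and converges to $(y,h)$ in $L^4\times L^{4/3}$. Take $\chi\in C_c^\infty(B_{\rho''})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\rho'}$. Regard $Y=\chi y_n$ and $\chi h_n$ as functions on $[-\rho'^2,0]\times(\R/4\mathbb Z)^d$. The smooth function
\[
\Phi=\partial_tY+\e^2\Delta^2Y-\Delta(Y^3+\chi h_n)
\]
vanishes on $Q_{\rho'}$. On the torus, solve
\[
\partial_tv+\e^2\Delta^2v=\Delta(v^3+bv)+\Phi,\qquad v(-\rho'^2)=Y(-\rho'^2).
\]

This problem has a smooth solution up to time $0$. If $\e=0$, the maximum principle bounds $v$, and the theory of uniformly parabolic quasilinear equations applies \cite[Chapter V]{LSU}. If $\e>0$, the energy $\mathcal E=\int(\frac14v^4+\frac b2v^2+\frac{\e^2}2|\nabla v|^2)$ of the local smooth solution satisfies $\mathcal E'\le\int(v^3+bv-\e^2\Delta v)\Phi\le C(1+\mathcal E)$. As $H^1\subset L^6$, the function $v^3$ stays bounded in $L^2$. Since $\|\Delta e^{-t\e^2\Delta^2}\|_{L^2\to L^\infty}\le C_\e t^{-1/2-d/8}$ is integrable at zero, $v$ stays bounded and can be continued.

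The difference $w=v-Y$ has mean zero, vanishes initially, and satisfies
\[
\partial_tw+\e^2\Delta^2w=\Delta(v^3-Y^3+bw+bY-\chi h_n).
\]
Test with $(-\Delta)^{-1}w$ and use $(v^3-Y^3)w\ge w^4/4$. This gives $\|w\|_{L^4}^3\le4\|\chi h_n-bY\|_{L^{4/3}}$, with norms taken in space-time. Now choose $n$ large and then $b$ small.
\end{proof}

\begin{lm}\label{local}
Let $0<\rho'<\rho\le1$, and let $v$ be a smooth solution of \eqref{hom} in $Q_\rho$ with $\|v\|_{L^4(Q_\rho)}\le\Lambda$. There is $C=C(d,\rho,\rho',\Lambda)$, independent of $\e$ and $b$, such that
\begin{equation}\label{energy}
\e\|\Delta v\|_{L^2(Q_{\rho'})}+\sup_{-\rho'^2<t\le0}\|v(t)\|_{L^4(B_{\rho'})}\le C.
\end{equation}
If $\e=0$, then also $\sup_{Q_{\rho'}}|v|\le C$.
\end{lm}

\begin{proof}
Below, $\zeta$ is a smooth cut-off with values in $[0,1]$ that vanishes near the bottom and the side of the cylinder under consideration. Spatial integrals are taken over the ball of that cylinder.

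Testing \eqref{hom} with $\zeta^4v$ gives
\[
\frac d{dt}\int\zeta^4v^2+\e^2\int\zeta^4|\Delta v|^2\le C\int(v^2+v^4)+C\e^2\int\zeta^2|\nabla v|^2 .
\]
The last term is absorbed by means of Young's inequality and the identity $\int\zeta^2|\nabla v|^2=-\int\zeta^2v\Delta v+\frac12\int v^2\Delta(\zeta^2)$. Fix $\rho''\in(\rho',\rho)$. With the interior $H^2$ estimate for the Laplacian we obtain
\begin{equation}\label{L2}
\sup_{-\rho''^2<t\le0}\int_{B_{\rho''}}v^2+\e^2\iint_{Q_{\rho''}}(|\nabla v|^2+|D^2v|^2)\le C.
\end{equation}

Now work in $Q_{\rho''}$, with $\zeta=1$ on $Q_{\rho'}$. Put $\mu=v^3+bv-\e^2\Delta v$ and $e=\frac14v^4+\frac b2v^2+\frac{\e^2}2|\nabla v|^2$. Since $\partial_tv=\Delta\mu$,
\begin{align*}
\frac d{dt}\int\zeta^6e
&=\int e\,\partial_t(\zeta^6)-\int\nabla\big(\zeta^6\mu-\e^2\nabla(\zeta^6)\cdot\nabla v\big)\cdot\nabla\mu\\
&\le-\frac12\int\zeta^6|\nabla\mu|^2+C\int\zeta^4\mu^2+C\int(e+\e^2|D^2v|^2).
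\end{align*}
The H\"older and Sobolev inequalities yield
\[
\int\zeta^4\mu^2\le\|\mu\|_{L^1}^{4/5}\|\zeta^3\mu\|_{L^6}^{6/5}
\le C\|\mu\|_{L^1}^{4/5}\Big(\int\zeta^6|\nabla\mu|^2+\int\zeta^4\mu^2\Big)^{3/5}.
\]
Hence $\int\zeta^4\mu^2\le\delta\int\zeta^6|\nabla\mu|^2+C_\delta\|\mu\|_{L^1}^2$ for every $\delta>0$. Moreover
\[
\|\mu\|_{L^1}^2\le C\Big(\int v^2\int v^4+\int v^2+\e^4\int|\Delta v|^2\Big),
\]
and the time integral of the right side is bounded by \eqref{L2}. Integration in time proves \eqref{energy}.

For $\e=0$ we use Moser's iteration. Testing with $\zeta^2|v|^{p-2}v$, $p\ge2$, gives
\[
\sup_t\int\zeta^2|v|^p+\iint\big|\nabla(\zeta|v|^{(p+2)/2})\big|^2\le Cp^2\big(\|\nabla\zeta\|_\infty^2+\|\partial_t\zeta\|_\infty\big)\iint(1+|v|^{p+2}).
\]
On a ball $B$ where $\zeta=1$ we have $\int_B|v|^{5p/3+2}\le\|\zeta|v|^{(p+2)/2}\|_{L^6}^2(\int_B|v|^p)^{2/3}$. Let $p_k=2(5/3)^k$, $\rho_k=\rho'+2^{-k}(\rho-\rho')$ and $J_k=1+\iint_{Q_{\rho_k}}|v|^{p_k+2}$. By Sobolev's inequality, $J_{k+1}\le C^{k+1}J_k^{5/3}$. Thus $J_k^{(3/5)^k}\le CJ_0$, and letting $k\to\infty$ gives $\sup_{Q_{\rho'}}v^2\le CJ_0$.
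\end{proof}

In the next lemma it is essential that $K$ does not depend on $\vartheta$.

\begin{lm}\label{step}
There is $K=K(d)\ge1$ with the following property. For each $\vartheta\in(0,\frac1{16}]$ there is $\delta\in(0,\vartheta]$ such that every bounded solution of \eqref{forced} in $Q_1$ with $\e\le\delta$, $|h|\le\delta$ and $\avg_{Q_1}y^4\le1$ satisfies
\[
\avg_{Q}y^4\le K^4,\qquad Q=(-\vartheta^2/K^2,0]\times B_\vartheta .
\]
\end{lm}

\begin{proof}
Here $C$ depends only on $d$. Lemma \ref{comp} gives a solution $v$ of \eqref{hom} in $Q_{1/2}$ with $b\le\delta$ and $\|y-v\|_{L^4(Q_{1/2})}^3\le C\delta$. This $v$ also solves \eqref{forced} with $\e$ replaced by $0$ and $h$ replaced by $h'=bv-\e^2\Delta v$. By \eqref{energy}, $\|h'\|_{L^{4/3}(Q_{1/4})}\le C\delta$. A second application of Lemma \ref{comp} gives a solution $w$ of \eqref{hom} with $\e=0$ in $Q_{1/8}$ such that $\|v-w\|_{L^4(Q_{1/8})}^3\le C\delta$. By Lemma \ref{local}, $|w|\le K/2$ on $Q_{1/16}$ for some $K=K(d)\ge1$. Therefore
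\[
\big(\avg_Qy^4\big)^{1/4}\le K/2+C\delta^{1/3}|Q|^{-1/4},
\]
which is at most $K$ for small $\delta$.
\end{proof}

\begin{prop}\label{det}
Let $\eta,\kappa\in(0,1)$. There is $N_0=N_0(\eta,\kappa,d,L)$ such that the following holds for $N\ge N_0$. Let $y$ and $h$ be $2L$-periodic in space, with $y$ continuous, and let them satisfy \eqref{forced} with $\e=1$ on $[-N^{\eta-2},0]\times\R^d$. If
\[
|y|\le N,\qquad |h|\le N^{3-\eta},\qquad|\bar y|\le N^{1-\eta},
\]
then $\|y(0)\|_\infty\le\kappa N$.
\end{prop}

\begin{proof}
By translation it suffices to bound $y(0,0)$. Throughout, $N$ is large and constants do not depend on it. Put $\beta=\eta/6$. Fix $\vartheta\le1/16$ so small that $\vartheta K<1$ and $K\le(\vartheta K)^{-\beta/4}$, and take $\delta$ from Lemma \ref{step}. Define
\[
r_k=\vartheta^kN^{2\beta},\qquad m_k=K^kN^{1-\beta},\qquad y_k(t,x)=m_k^{-1}y(r_k^2m_k^{-2}t,\,r_kx).
\]
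Note that $r_0^2m_0^{-2}=N^{\eta-2}$. The function $y_k$ solves \eqref{forced} in $Q_1$ with the parameter
\[
\e_k=(r_km_k)^{-1}=(\vartheta K)^{-k}N^{-1-\beta}
\]
and with a forcing bounded by $N^{3-\eta}m_k^{-3}\le N^{-3\beta}\le\delta$.

\emph{Step 1: the largest scale.} The mean $\bar y$ is constant in time. Test the equation with $(-\Delta)^{-1}(y-\bar y)$, which is justified by expanding in Fourier series. Over one period and the whole time interval, this gives $\iint(y^3+h)(y-\bar y)\le CN^2$. By the hypotheses, the average of $y^4$ over this set is at most $CN^{4-\eta}$. Since $r_0\ge L$, periodicity gives
\[
\avg_{Q_1}y_0^4\le CN^{4-\eta}m_0^{-4}=CN^{-2\beta}\le1 .
\]

\emph{Step 2: iteration.} Let $n$ be the first index with $\e_n>\delta$. Then $n\ge1$ and $\e_n\le\delta/(\vartheta K)\le1$. Applying Lemma \ref{step} to $y_0,\dots,y_{n-1}$ in turn, we get $\avg_{Q_1}y_n^4\le1$. From $(\vartheta K)^{-n}\le N^2$ we get $K^n\le N^{\beta/2}$. Thus $a:=N/m_n$ satisfies
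\[
N^{\beta/2}\le a\le N^\beta .
\]

\emph{Step 3: the smallest scale.} The function $u(t,x)=N^{-1}y(N^{-4}t,N^{-1}x)$ is bounded by $1$ on $[-2,0]\times\R^d$. It solves $\partial_tu+\Delta^2u=\Delta f$ with $|f|\le2$. By Duhamel's formula and the form of the kernel of $e^{-t\Delta^2}$, it has a modulus of continuity on $[-1,0]\times\R^d$ that depends only on $d$.

Suppose that $|y(0,0)|>\kappa N$. Then $|y|\ge\kappa N/2$ on $(-cN^{-4},0]\times B_{c/N}$, where $c=c(\kappa,d)$. As $\e_n>\delta$, this implies
\[
|y_n|\ge\kappa a/2\quad\text{on}\quad D=(-c\delta^2a^{-4},0]\times B_{c\delta/a}\subset Q_{1/4}.
\]
Hence $\iint_Dy_n^4\ge c'a^{-d}$. On the other hand, Lemma \ref{comp} gives a solution $v$ of \eqref{hom} in $Q_{1/2}$ with $\|y_n-v\|_{L^4(Q_{1/2})}^4\le CN^{-4\beta}\le Ca^{-4}$. The second bound in \eqref{energy} gives $\iint_Dv^4\le Ca^{-4}$. So $c'a^{-d}\le Ca^{-4}$. Since $d<4$ and $a\ge N^{\beta/2}$, this is false for large $N$.
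\end{proof}

\section{A priori estimate of the local solution}\label{s4}

We return to the maximal solution of Eq.~\eqref{spde}. In the Neumann case the drift does not act on the mean $\bar X$, so the estimate has to involve it.

\begin{prop}\label{apriori}
Assume \eqref{growth} with $\alpha<\alpha_d$. Let $T>0$ and $0<q<2(\alpha_d-\alpha)$. There are $p\in(1,2)$ and $C,c>0$ such that, for all $X_0\in E$ and $R\ge C(1+\|X_0\|_\infty^4)$,
\[
\PP\big(\|X(t)\|_\infty\ge R+|\bar X(t)|^p\ \text{ for some }t\in[0,T]\cap[0,\tau)\big)\le Ce^{-cR^q}.
\]
\end{prop}

\begin{proof}
Choose $\theta\in(0,\alpha_d-1)$ and $\eta\in(0,\frac14)$ with $2(1+\theta-\alpha-4\eta)\ge q$, and let $p=1/(1-2\eta)$. For $N$ a power of two, put
\[
\sigma_N(t)=g(X(t))1_{\{t<\tau,\ \|X(t)\|_\infty\le N/2\}},\qquad Z_N(t)=\int_0^tS_N(t-s)\Pi[\sigma_N(s)dW(s)].
\]
Let $M_N(t)=L^{-d}\int_0^t\<\sigma_N,dW\>$ in the Neumann case, and $M_N=0$ in the Dirichlet case. Let $\Omega_R$ be the event that, for all such $N\ge R$,
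\[
\sup_{t\le T}\|Z_N(t)\|_\infty\le N^{1-3\eta},\qquad
\sup_{s,t\le T,\ |t-s|\le N^{\eta-2}}|M_N(t)-M_N(s)|\le N^{1-3\eta}.
\]
We have $|\sigma_N|\le CN^\alpha$. Lemma \ref{conv}, and the exponential martingale inequality on intervals of length $N^{\eta-2}$, give
\[
\PP(\Omega_R^c)\le C\sum_{N\ge R}\Big(e^{-cN^{2(1+\theta-\alpha-3\eta)}}+N^2e^{-cN^{4-2\alpha-7\eta}}\Big)\le Ce^{-cR^q}.
\]
By (P1), the processes $\int\<g(X)e_j,dW\>$ and $\int\<\sigma_Ne_j,dW\>$ have the same increments on every subinterval of $[0,\tau)$ on which $\|X\|_\infty\le N/2$. This holds almost surely for all $j$ and $N$. The rest of the proof is pathwise on $\Omega_R$.

Suppose that the event in the statement occurs, and let $t_0>0$ be the first time at which it does. Put $n=\|X(t_0)\|_\infty=R+|\bar X(t_0)|^p$. Choose $N$ with $12n\le N<24n$, and let $t_1=\max\{0,t_0-N^{\eta-2}\}$.

If $s\in[t_1,t_0)$ and $\|X\|_\infty\le N/2$ on $[s,t_0]$, then $\bar X$ and $M_N$ have the same increments there. As $R$ is large,
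\begin{equation}\label{mean}
|\bar X(s)|\le n^{1-2\eta}+N^{1-3\eta}\le2n^{1-2\eta}.
\end{equation}
The minimality of $t_0$ then gives $\|X(s)\|_\infty<R+4n\le5n<N/2$. By continuity, $\|X\|_\infty<N/2$ and \eqref{mean} hold on all of $[t_1,t_0]$.

On this interval define
\[
U(t)=S_N(t)X_0+Z_N(t),\qquad Y(t)=X(t)-U(t)-\big(M_N(t)-M_N(t_1)\big).
\]
When $Y$ is tested against $e_j$, the stochastic integrals cancel. By \eqref{weak},
\[
\partial_tY+A^2Y+A(Y^3+h)=0,\qquad h=F(X)-Y^3-N^2U .
\]
The lower bound on $R$ and $1-3\eta>\frac14$ give $|U|\le2N^{1-3\eta}$, so $|X-Y|\le3N^{1-3\eta}$. It follows that
\[
|Y|\le N,\qquad|h|\le CN^{3-3\eta}\le N^{3-\eta},\qquad|\bar Y|=|\bar X(t_1)-\bar X_0|\le N^{1-\eta}.
\]
If $t_1=0$, then $Y(0)=0$, and extending $Y$ and $h$ by zero to negative times preserves the equation. In all cases Proposition \ref{det}, with $\kappa=1/48$, applies to the periodic extensions on $[t_0-N^{\eta-2},t_0]$. It gives
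\[
n\le N/48+3N^{1-3\eta}<N/24<n,
\]
which is a contradiction.
\end{proof}

\section{Global existence and regularity estimate}\label{s5}

\begin{tm}\label{main}
Let $d\le3$ and $X_0\in E$. Let $g$ be locally Lipschitz and satisfy \eqref{growth} with $\alpha<\alpha_d$. Under either boundary condition, Eq.~\eqref{spde} has a unique mild solution with paths in $C([0,\infty);E)$. In the Dirichlet case,
\[
\E\exp\Big(\sup_{t\le T}\|X(t)\|_\infty^q\Big)<\infty\qquad\text{for all }T>0\text{ and }0<q<2(\alpha_d-\alpha).
\]
\end{tm}

\begin{proof}
In the Dirichlet case $\bar X=0$, and both claims follow from Proposition \ref{apriori} with a slightly larger $q$.

In the Neumann case $\bar X$ is a continuous local martingale on $[0,\tau)$ with $d\<\bar X\>=L^{-2d}\|g(X)\|_H^2dt$. Fix $T$. By Proposition \ref{apriori}, there is almost surely a finite $R$ such that $\|X(t)\|_\infty\le R+|\bar X(t)|^p$ on $[0,T]\cap[0,\tau)$. On $\{\tau\le T\}$ we therefore have
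\[
\int_0^\tau1_{\{|\bar X|\le1\}}\,d\<\bar X\><\infty .
\]
Now $\bar X=\bar X_0+B(\<\bar X\>)$ for a Brownian motion $B$, and $\bar X_0+B$ spends infinite time in $[-1,1]$. Hence $\<\bar X\>_{\tau-}<\infty$ almost surely on $\{\tau\le T\}$. On that event $\bar X$, and with it $X$, is bounded on $[0,\tau)$. Thus $\PP(\tau\le T)=0$.
\end{proof}

The main theorem of \cite{CH} allows $X_0\in\HH^\gamma$ for any $\gamma>0$. The next result covers all of $H$. Its additional hypothesis holds for every globally Lipschitz $g$, and for $g(\xi)=(1+\xi^2)^{\alpha/2}$ with $\alpha<2$.

\begin{tm}\label{rough}
Let $d=1$, $X_0\in H$ and $T>0$. Assume \eqref{growth} with $\alpha<2$, and
\[
|g(\xi)-g(\xi')|\le C(1+|\xi|+|\xi'|)|\xi-\xi'|.
\]
Then Eq.~\eqref{spde} has exactly one mild solution with paths in $C([0,T];H)\cap C((0,T];E)$ such that $\Theta=\sup_{0<t\le T}t^{1/8}\|X(t)\|_\infty<\infty$ almost surely. In the Dirichlet case $\Theta$ has moments of all orders.
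\end{tm}

\begin{proof}
Truncate the arguments of $F$ and $g$ at $\pm Rt^{-1/8}$. The truncated functions are bounded by $C_Rt^{-3/8}$ and $C_Rt^{-\alpha/8}$ respectively. Their Lipschitz constants are at most $C_Rt^{-1/4}$ and $C_Rt^{-1/8}$. Since
\[
\sup_{t\le T}\int_0^te^{-\lambda(t-s)}(t-s)^{-1/2}s^{-1/4}ds\to0\qquad(\lambda\to\infty),
\]
the contraction argument of Section \ref{s2} applies to $V=X-S(\cdot)X_0$. It gives a solution $X^R=S(\cdot)X_0+V^R$ of the truncated equation. Any solution in the stated class agrees with $X^R$ until $t^{1/8}\|X(t)\|_\infty$ reaches $R$. As $R$ is arbitrary, uniqueness follows.

Because $\alpha<2$, (P3) applies with $a=\alpha/8$ and some $\gamma>1/2$, for which $\HH^\gamma\subset E$. By \eqref{smooth}, the drift integral is $O(t^{1/8})$ in $E$. Hence $V^R\in L^k(\Omega;C([0,T];E))$ for all $k$. Fix $R$ so that $t^{1/8}\|S(t)X_0\|_\infty\le R/2$ on $(0,T]$, and let $\rho$ be the first time at which $t^{1/8}\|X^R(t)\|_\infty\ge R$. Markov's inequality gives $\PP(\rho\le s)\le C_ks^k$ for all $k$ and $s<T$. In particular $\rho>0$ almost surely. The process $X^R$ solves Eq.~\eqref{spde} up to $\rho\wedge T$, and Theorem \ref{main} continues it from there.

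In the Dirichlet case, let $u$ be large and $s=1/u$. On $\{\rho>s\}$ we have $\|X(s)\|_\infty^4\le R^4u^{1/2}$. So Proposition \ref{apriori}, with threshold $u$, applies conditionally from time $s$. It yields $\PP(\Theta>T^{1/8}u)\le C_ku^{-k}+Ce^{-cu^q}$ for every $k$.
\end{proof}

\begin{cor}\label{reg}
Consider the Dirichlet case of Theorem \ref{main} or of Theorem \ref{rough}. Suppose also that $X_0\in\HH^\gamma$ with $0\le\gamma<2-d/2$. Then, for $1\le p<\infty$ and $0\le s\le t\le T$,
\[
\E\sup_{t\le T}\|X(t)\|_{\HH^\gamma}^p<\infty,\qquad\|X(t)-X(s)\|_{L^p(\Omega;H)}\le C(t-s)^{\gamma/4}.
\]
In particular $X\in L^p(\Omega;C([0,T];H))$.
\end{cor}

\begin{proof}
Put $a=0$ if $X_0\in E$. Otherwise $d=1$ and $\gamma\le1/2$, and we put $a=1/8$. In both cases $\sup_tt^a\|X(t)\|_\infty$ has all moments, and
\[
\tfrac12-3a\ge\tfrac\gamma4,\qquad\tfrac12-\tfrac d8-\alpha a>\tfrac\gamma4 .
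\]
The first inequality bounds $\int_0^t(t-r)^{-1/2-\gamma/4}r^{-3a}dr$, which controls the drift integral in $\HH^\gamma$. The second allows us to apply (P3) to the stochastic integral. This proves the first claim. Next, $X(t)-X(s)$ is the sum of $(S(t-s)-I)X(s)$ and of the drift and stochastic integrals over $[s,t]$. In $L^p(\Omega;H)$ these three terms are of order $(t-s)^{\gamma/4}$, $(t-s)^{1/2-3a}$ and $(t-s)^{1/2-d/8-\alpha a}$.
\end{proof}

\section{Blow-up and sharpness of the growth condition}\label{s6}

In this section $g$ is locally Lipschitz, no upper bound is imposed on it, and
\begin{equation}\label{lower}
\liminf_{|\xi|\to\infty}|\xi|^{-\alpha}|g(\xi)|>0\qquad\text{for some }\alpha>3-d/2 .
\end{equation}
Then $2\alpha>3$, and we can fix $\beta\in(0,1)$ such that $\omega:=\beta(2\alpha-2)+d-4>0$. Put
\[
\nu=\frac\omega{8\alpha},\qquad r_j=2^{-j},\qquad\Lambda_j=r_j^{-\beta},\qquad t_j=r_j^{4+\omega/2},\qquad V_j=\Lambda_j^2r_j^{-\omega/4}.
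\]

We measure local averages with B-splines. Let $\varphi$ be the sixfold convolution power of $1_{[0,1]^d}$. It is a nonnegative $C^4$ function with support $[0,6]^d$ and integral $1$, and its integer translates sum to $1$. For each integer $n\ge1$,
\begin{equation}\label{refine}
\varphi(x)=\sum_{k\in\{0,\dots,6n-6\}^d}a_k\varphi(nx-k),\qquad0\le a_k\le1 .
\end{equation}
Indeed, split $[0,1]^d$ into $n^d$ equal cubes and convolve. Then $a_k$ is $n^{-5d}$ times the number of ways to write $k$ as an ordered sum of six elements of $\{0,\dots,n-1\}^d$.

A \emph{cell of level $j$} is a cube $I=r_j(k+[0,6]^d)\subset\OO$, $k\in\mathbb Z^d$, at distance at least $6r_j$ from $\partial\OO$. Put $\varphi_I(x)=r_j^{-d}\varphi(x/r_j-k)$ and $\xi_I(t)=\<X(t),\varphi_I\>$, so that $|\xi_I|\le\|X\|_\infty$. By \eqref{weak}, $\xi_I=\xi_I(0)+D_I+M_I$, where $D_I(0)=M_I(0)=0$, $M_I$ is a local martingale, and
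\begin{equation}\label{semi}
|D_I'|\le Cr_j^{-d}\int_I\big(r_j^{-4}|X|+r_j^{-2}(1+|X|^3)\big)dx,\qquad\frac{d\<M_I\>}{dt}=\int g(X)^2\varphi_I^2\,dx .
\end{equation}
Every cube $r_{j+1}(k+[0,6]^d)$ that meets $I$ is a cell of level $j+1$. There are boundedly many such cells $I'$, and $\sum_{I'}\varphi_{I'}=r_{j+1}^{-d}$ on $I$. Thus
\begin{equation}\label{cover}
1_I\le Cr_j^{2d}\sum_{I'}\varphi_{I'}^2 .
\end{equation}
We say that $v\in E$ has a \emph{peak of level $j$} if $|\<v,\varphi_I\>|\ge\Lambda_j$ for some cell $I$ of level $j$.

\begin{lm}\label{peak}
There are $\ell_*$, $C$ and $c>0$ with the following property. Suppose that $X_0\in E$ has a peak of level $\ell\ge\ell_*$. Let $\sigma$ be the first time $t<\tau$ at which $X(t)$ has a peak of some level greater than $\ell$, with $\sigma=\infty$ if there is none. Then
\[
\PP(\sigma\wedge\tau>t_\ell)\le p_\ell:=C\exp(-c2^{c\ell}).
\]
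\end{lm}

\begin{proof}
While $X$ is bounded, only finitely many cells can carry a peak, so the first time is well defined. It suffices to bound the probability of $\mathcal G=\{\sigma\wedge\tau_R>t_\ell\}$ uniformly in $R$. We stop all the $M_I$ at $\tau_R$. Put $\ell'=\ell+\lceil\nu\ell\rceil$, $n=2^{\ell'-\ell}$ and $\Lambda=\Lambda_{\ell'}$. Then $n\ge2^{\nu\ell}$ and $r_{\ell'}^\nu\le2/n$.

\emph{Step 1: bounds on the quadratic variations.} A \emph{pair} of level $j\ge\ell'$ consists of a cell $I$ of level $j$ and a window $P=[it_j,(i+1)t_j]$, where $i\ge0$ is an integer and $it_j\le1$. Call the pair \emph{quiet} if, starting from time $it_j$, the process $\<M_I\>$ increases by $V_j$ while $|M_I-M_I(it_j)|$ remains at most $3\Lambda_j$. By (P1), this has probability at most
\[
\PP\Big(\sup_{s\le V_j}|B(s)|\le3\Lambda_j\Big)\le C\exp(-cr_j^{-\omega/4}).
\]
There are at most $Cr_j^{-d}t_j^{-1}$ pairs of level $j$. So the probability that some pair is quiet is at most $C\exp(-c2^{c\ell})$. Let $\mathcal G'$ be the part of $\mathcal G$ on which no pair is quiet.

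We claim that, on $\mathcal G'$, the increase of $\<M_I\>$ over $P\cap[0,t_{\ell'}]$ is less than $V_j$ for every pair $(I,P)$ of every level $j\ge\ell'$. This increase is at most $C_Rr_j^{-d}t_j=o(V_j)$, so only finitely many pairs can violate the claim. If it fails, there is therefore a first time $s\le t_{\ell'}$ at which some pair attains its bound. Up to time $s$, no pair exceeds its bound.

Consider any pair $(I,P)$ of level $j$. The set $P\cap[0,s]$ is covered by boundedly many windows of level $j+1$. From $|\xi|^{2\alpha}\le C(1+g(\xi)^2)$ and \eqref{cover} we get
\begin{equation}\label{moment}
\frac1{r_j^dt_j}\int_{P\cap[0,s]}\int_I|X|^{2\alpha}\,dx\,dt\le C\Big(1+\frac{r_j^dV_j}{t_j}\Big)\le C(\Lambda_jr_j^\nu)^{2\alpha}.
\end{equation}
Here we used $r_j^dV_j/t_j=\Lambda_j^{2\alpha}r_j^{\omega/4}\ge1$. Since $2\alpha>3$ and $1\le\Lambda_j\le r_j^{-1}$, H\"older's inequality and \eqref{semi} give
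\begin{equation}\label{drift}
\int_{P\cap[0,s]}|D_I'|\,dt\le Ct_j(r_j^{-4}\Lambda_j+r_j^{-2}\Lambda_j^3)\le C\Lambda_jr_j^{\omega/2}.
\end{equation}
For large $\ell_*$ this is at most $\Lambda_j$. Also $|\xi_I|<\Lambda_j$ before time $\sigma$. Hence $M_I$ moves by at most $3\Lambda_j$ on $P\cap[0,s]$. The pair that attains its bound at time $s$ is then quiet, a contradiction. This proves the claim.

Consequently \eqref{moment} and \eqref{drift} hold on $\mathcal G'$ with $s=t_{\ell'}$. Apply them to a cell $J$ of level $\ell'$ and the window $[0,t_{\ell'}]$. As $|\xi_J|\le Cr_{\ell'}^{-d}\int_J|X|$, we obtain
\begin{equation}\label{die}
\sup_{t\le t_{\ell'}}|D_J(t)|+\min_{t\le t_{\ell'}}|\xi_J(t)|\le C\Lambda r_{\ell'}^\nu\le C\Lambda/n\qquad\text{on }\mathcal G'.
\end{equation}

\emph{Step 2: splitting the peak.} Let $I$ carry the initial peak. By \eqref{refine}, $\varphi_I=n^{-d}\sum_ka_k\varphi_{J_k}$ with cells $J_k\subset I$ of level $\ell'$. Since $\Lambda_\ell=n^{-\beta}\Lambda$, the numbers $x_J=|\xi_J(0)|$ satisfy $\sum_kx_{J_k}\ge n^{d-\beta}\Lambda$. Sort the indices $k$ into their $6^d$ residue classes modulo $6$. Each class has at most $n^d$ cells, and these have disjoint interiors. Choose a class with the largest sum, and discard its cells with $x_J<c_0n^{-\beta}\Lambda$, where $c_0=6^{-d}/2$. The remaining deterministic family $\mathcal J$ satisfies
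\[
x_J\ge c_0n^{-\beta}\Lambda\quad(J\in\mathcal J),\qquad\sum_{J\in\mathcal J}x_J\ge c_0n^{d-\beta}\Lambda .
\]
We may assume that every $x_J<\Lambda$, since otherwise $\sigma=0$.

As $\beta<1$, the right side of \eqref{die} is at most $x_J/2$ for $J\in\mathcal J$ when $\ell_*$ is large. On $\mathcal G'$, each martingale $\operatorname{sgn}(\xi_J(0))M_J$ therefore stays below $\Lambda$ on $[0,t_{\ell'}]$ and reaches $-x_J/2$ in that interval. These martingales have zero cross variations, because the cells have disjoint interiors. By (P1) and the gambler's ruin formula,
\[
\PP(\mathcal G')\le\prod_{J\in\mathcal J}\frac\Lambda{\Lambda+x_J/2}\le\exp\Big(-\sum_{J\in\mathcal J}\frac{x_J}{3\Lambda}\Big)\le\exp(-c_0n^{d-\beta}/3).
\]
Since $d>\beta$ and $n\ge2^{\nu\ell}$, the lemma follows.
\end{proof}

\begin{tm}\label{blow}
Let $d\le3$, and let $g$ be locally Lipschitz and satisfy \eqref{lower}. Under either boundary condition, the following hold for every $T>0$.
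\begin{itemize}
\item[(i)] For every $\epsilon>0$ there is $X_0\in C_c^\infty(\OO)$ with $\PP(\tau\le T)\ge1-\epsilon$.
\item[(ii)] If $g$ has no zeros, then $\PP(\tau\le T)>0$ for every $X_0\in E$.
\end{itemize}
\end{tm}

\begin{proof}
Take $\ell\ge\ell_*$ so large that a cell $I$ of level $\ell$ exists, $\sum_{j\ge\ell}t_j\le T/2$ and $\sum_{j\ge\ell}p_j\le\epsilon$. Suppose that $X_0$ has a peak of level $\ell$. Apply Lemma \ref{peak} repeatedly, restarting by the strong Markov property at each new peak. After $i$ restarts the level is at least $\ell+i$. Outside an event of probability at most $\epsilon$, either blow-up occurs during one of these steps, or peaks of arbitrarily high level occur in $[0,T/2]\cap[0,\tau)$. Since $\Lambda_j\to\infty$, both alternatives imply $\tau\le T/2$. Thus
\begin{equation}\label{frompeak}
\PP(\tau\le T/2)\ge1-\epsilon\quad\text{whenever $X_0$ has a peak of level $\ell$.}
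\end{equation}
Taking $X_0=\Lambda_\ell$ on $I$ proves (i).

For (ii), take $\epsilon=1/2$ and note that $\inf|g|>0$. Choose $\psi\in C_c^\infty(\OO)$ with $\<X_0+\psi,\varphi_I\>\ge\Lambda_\ell+1$. Let $R=C(\|X_0\|_\infty+\|\psi\|_\infty)+2$, with $C$ from \eqref{smooth}. For $s\in(0,T/2]$, Girsanov's theorem gives an equivalent measure $\PP_s$ under which
\[
\widetilde W(t)=W(t)-\int_0^{t\wedge s\wedge\tau_R}\frac{\psi}{s\,g(X(r))}\,dr
\]
is a cylindrical Wiener process. For $t\le s\wedge\tau_R$ we have, in $E$,
\[
X(t)=S(t)X_0+\frac1s\int_0^tS(r)\psi\,dr+O(C_Rs^{1/2})+\int_0^tS(t-r)1_{r\le\tau_R}\,g(X(r))\,d\widetilde W(r).
\]
By the H\"older bound noted after Lemma \ref{conv}, the supremum of the last term over $[0,s]\times\OO$ tends to zero in $\PP_s$-probability as $s\to0$. Moreover $S$ is strongly continuous on $E$. So for small $s$ the event $\{\tau_R>s,\ \|X(s)-X_0-\psi\|_\infty<1\}$ has positive probability under $\PP_s$, hence under $\PP$. On this event $X(s)$ has a peak of level $\ell$. The Markov property and \eqref{frompeak} give (ii).
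\end{proof}

\section{Conclusion}

The cubic drift of the Cahn--Hilliard equation compensates for superlinear multiplicative white noise, although the equation has no maximum principle. For the model coefficient $g(\xi)=(1+\xi^2)^{\alpha/2}$ and any $X_0\in E$, Theorems \ref{main} and \ref{blow} give the following picture.
\begin{center}
\begin{tabular}{c|c|c}
$d$&global almost surely&blow-up with positive probability\\\hline
$1$&$\alpha<2$&$\alpha>5/2$\\
$2$&$\alpha<2$&$\alpha>2$\\
$3$&$\alpha<3/2$&$\alpha>3/2$
\end{tabular}
\end{center}
The remaining exponents are left open. Domains other than boxes would require boundary versions of the estimates in Section \ref{s3}.

\end{document}
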